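\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\qp}{\mathbf{Q}_p}
\newcommand{\zp}{\mathbf{Z}_p}
\newcommand{\R}{\mathscr{R}}
\newcommand{\Sp}{\mathscr{S}}
\newcommand{\Linv}{\mathscr{L}}
\newcommand{\Pian}{\Pi^{\mathrm{an}}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\res}{res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short computation of analytic Jacquet modules for $\mathrm{GL}_2(\qp)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize
We give a short proof of the theorem of Colmez and Dospinescu describing the
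Jacquet module of $\Pi(V)^{\mathrm{an}}$, for $V$ an absolutely irreducible
two-dimensional representation of $\mathrm{Gal}(\overline{\qp}/\qp)$.
\end{abstract}

\section{Introduction}

This note simplifies the computation, due to Colmez \cite{C3} and Dospinescu
\cite{D2}, of the Jacquet module of the locally analytic representations occurring
in the $p$-adic Langlands correspondence for $G=\mathrm{GL}_2(\qp)$. We keep
Dospinescu's differential equation, but we solve it by reduction to rank one, and we
return from its solutions to the Jacquet module by unitarity.

\subsection{Notation}

Let $L/\qp$ be a finite extension and $\R$ the Robba ring over $L$, in the variable
$T$. It is a B\'ezout domain \cite{La} in which $L[T,T^{-1}]$ is dense. Put
$t=\log(1+T)$. An element of $\R$ lies in $t\R$ if and only if it vanishes at
$\zeta-1$ for all $\zeta\in\mu_{p^\infty}$ of large enough order. The derivation
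$\partial=(1+T)\frac{d}{dT}$ has kernel $L$, and $\partial t=1$. Termwise
integration shows that $\partial\R=\ker(\res)$, where $\res(f)$ is the coefficient
of $T^{-1}$ in $f/(1+T)\in\R$.

Write $\Gamma=\{\sigma_c\mid c\in\zp^*\}$. For $y=p^nc$, with $n\geq0$ and
$c\in\zp^*$, let $[y]$ be the operator $\varphi^n\sigma_c$ on a
$(\varphi,\Gamma)$-module over $\R$. It commutes with the connection
$\nabla=\lim_{c\to1}\frac{\sigma_c-1}{c-1}$. On $\R$ itself, $[y]$ is the
substitution $T\mapsto(1+T)^y-1$, and $\nabla=t\partial$.

For a continuous character $\delta:\qp^*\to L^*$, the rank one module $\R(\delta)$
has a canonical basis $e$ with $[y]e=\delta(y)e$. Thus $\nabla e=w(\delta)e$, where
$w(\delta)=\delta'(1)$. We write $x$ for the inclusion $\qp^*\subset L^*$ and
identify the cyclotomic character with $\chi=x|x|$. Finally,
$U=\mat{1}{\qp}{0}{1}$ and $\ww=\mat0110$, and $\eta_1\otimes\eta_2$ is the
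character $\mat{a}{0}{0}{d}\mapsto\eta_1(a)\eta_2(d)$ of the diagonal torus.

\subsection{The representation $\Pi(V)$}\label{setup}

Throughout, $V$ is an absolutely irreducible two-dimensional $L$-representation of
$\mathrm{Gal}(\overline{\qp}/\qp)$, $\Delta=D_{\mathrm{rig}}(V)$ is its
$(\varphi,\Gamma)$-module over $\R$, and $\delta_D=\chi^{-1}\det V$. Since
$D_{\mathrm{rig}}$ is a fully faithful tensor functor \cite{Fo,CC,Be,Ke}, we have
$\mathrm{End}(\Delta)=L$ and $\wedge^2\Delta\simeq\R(\chi\delta_D)$.

Colmez \cite{C2} attaches to $V$ a unitary Banach representation $\Pi=\Pi(V)$ of
$G$ and a $G$-equivariant sheaf on $\mathbf{P}^1(\qp)$. The global sections
$M=\Delta\boxtimes\mathbf{P}^1$ form a Hausdorff topological $G$-module with central
character $\delta_D$. We use the following three properties of the construction
(\cite[II.1, V.2, th.~V.2.20]{C2}; see also \cite[\S\S1.2--1.3]{D1}), on which the
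earlier proofs also rest.

\begin{itemize}
\item[(F1)] $\Delta\subset M$ is the space of sections supported on $\zp$. For
$y,b\in\zp$ with $y\neq0$, the matrix $\mat{y}{b}{0}{1}$ acts on it as
$(1+T)^b[y]$. Restriction to $\zp$ is a continuous projector
$\mathrm{Res}:M\to\Delta$. It commutes with the stabiliser of $\zp$, which is open
in $G$, and its kernel is contained in $\ww\Delta$.

\item[(F2)] The action of $G$ on $M$ can be differentiated, and $\mathfrak{gl}_2$
acts by continuous operators.

\item[(F3)] There is a $G$-equivariant exact sequence
\[0\to(\Pian)^*\otimes\delta_D\to M\to\Pian\to0,\]
where $\Pian\subset\Pi$ is the space of locally analytic vectors, $*$ is the
continuous dual, and the twist is by $\delta_D\circ\det$.
\end{itemize}

\subsection{Trianguline representations}\label{tri}

We call $V$ \emph{trianguline} if, possibly after a finite extension of $L$, the
module $\Delta$ is an extension of two $(\varphi,\Gamma)$-modules of rank one. By
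\cite{C1}, such a $V$ is, over that extension, one of the representations $V(s)$
indexed by the points $s=(\delta_1,\delta_2,\Linv)$ of a space
$\Sp_{\mathrm{irr}}$. For $V=V(s)$ there is a non-split exact sequence
\begin{equation}\label{ext}
0\to\R(\delta_1)\to\Delta\xrightarrow{\,p_s\,}\R(\delta_2)\to0 .
\end{equation}
Put $w(s)=w(\delta_1)-w(\delta_2)$. The definition of $\Sp_{\mathrm{irr}}$ requires
\begin{equation}\label{slopes}
v_p(\delta_1(p))=-v_p(\delta_2(p))>0,\qquad\text{and}\qquad
w(s)>v_p(\delta_1(p))\ \text{ if } w(s)\in\Z_{>0}.
\end{equation}
The points with $w(s)\in\Z_{>0}$ are divided into $\Sp_*^{\mathrm{cris}}$, where
$\Linv=\infty$, and $\Sp_*^{\mathrm{st}}$, where $\Linv\neq\infty$. Such a point is
\emph{exceptional} if $\delta_1=x^{w(s)}\delta_2$, and \emph{special} if
$\delta_1=x^{w(s)-1}\chi\delta_2$.

One has $\Linv=\infty$ unless $s$ is special. For special $s$, the parameter $\Linv$
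ranges over $\mathbf{P}^1(L)$, and $\infty$ labels the extension which is
crystalline up to twist \cite{C1}. Explicitly, for special $s$ one has
$\Linv=\infty$ if and only if the space\footnote{By \cite[th.~3.6]{Be}, this is
$D_{\mathrm{cris}}$ of the twist of $V(s)$ by a unitary character equal to
$\delta_1^{-1}$ on $\zp^*$. We need it only to know which extension is called
$\infty$. It plays no part in Theorem~\ref{main}.}
\[
D_s=\{z\in\Delta[1/t]\mid\sigma_c(z)=\delta_1(c)z\text{ for all }c\in\zp^*\}
\]
has dimension $2$.

\subsection{The analytic Jacquet module}

The naive Jacquet module $J(\Pian)$ is the largest Hausdorff quotient of $\Pian$ on
which $U$ acts trivially. Its dual $J^*(\Pian)=((\Pian)^*)^U$ is a representation of
the diagonal torus. We prove the following results, which are
\cite[th.~1.1, 1.2]{D2} and are also proved in \cite{C3}.

\begin{theorem}\label{main}
One has $\dim_LJ^*(\Pian)\leq2$, and $J^*(\Pian)\neq0$ exactly when $V$ is
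trianguline.
\end{theorem}

\begin{theorem}\label{explicit}
Let $V=V(s)$ with $s=(\delta_1,\delta_2,\Linv)\in\Sp_{\mathrm{irr}}$. Put $k=w(s)$
and $\theta=\delta_1^{-1}\otimes\delta_2^{-1}\chi$. Then $J^*(\Pian)$ is isomorphic
to
\begin{enumerate}
\item[1)] $\theta$, if $k\notin\Z\setminus\{0\}$ or $s\in\Sp_*^{\mathrm{st}}$;
\item[2)] $\theta\oplus(x^k\delta_1^{-1}\otimes x^{-k}\delta_2^{-1}\chi)$, if
$k\in\Z_{<0}$;
\item[3)] $\theta\oplus(x^{-k}\delta_2^{-1}\otimes x^k\delta_1^{-1}\chi)$, if
$s\in\Sp_*^{\mathrm{cris}}$ is not exceptional;
\item[4)] $\theta\otimes\mat{1}{v_p(a/d)}{0}{1}$, if $s\in\Sp_*^{\mathrm{cris}}$ is
exceptional.
\end{enumerate}
\end{theorem}

Colmez obtains these theorems from a study of the action of $\varphi$ on $\Delta$.
Dospinescu's proof, the shortest we know of, identifies $J^*(\Pian)$ with the space
$X$ of solutions in $\Delta$ of a second order equation $Q(\nabla)z=0$. We follow
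that plan, and we include the short Casimir argument of \cite{D1} which produces the
equation. The simplification lies in four steps.

\begin{itemize}
\item To place $X$ inside $(\Pian)^*\otimes\delta_D$, the proof in \cite{D2} passes
to the period ring $\widetilde{\mathbf{B}}^+_{\mathrm{rig}}$, and uses
regularisation by Frobenius \cite[prop.~3.2]{Be} together with
\cite[lemme~V.2.17]{C2}. We observe that $\mat{p}{0}{0}{1}$ contracts $X$ and is an
isometry of $\Pi$, so that $X$ has zero image in $\Pi$.

\item The computation of $X$ in \cite{D2}, including the bound $2$, relies on the
classification in \cite{C3} of all eigenvectors of $\varphi$ and $\Gamma$ in
$\Delta$. The second crystalline solution comes from the cohomology of rank one
modules \cite[prop.~3.10]{C1}. We use neither. The bound holds because \eqref{ext}
does not split, and the second solution is obstructed by a single residue.

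\item We need no preliminary finiteness theorem for differential equations.
Cramer's rule reduces the trianguline criterion to an equation in $\wedge^2\Delta$.

\item We need no Sen theory, which \cite{D1} uses to identify $Q$. The roots of $Q$
matter only for trianguline $V$, and then they can be read off from \eqref{ext}.
\end{itemize}

Only the background recalled above is assumed. Theorem~\ref{main} is proved in
\S\S\ref{seceq}--\ref{secbound}, and Theorem~\ref{explicit} in \S\ref{secpos}. We do
not revisit the applications to Colmez's involution given in \cite[\S3]{D2}.

\section{Computation of the Jacquet module}

\subsection{The differential equation}\label{seceq}

Let $a^+=\mat1000$, $a^-=\mat0001$, $u^+=\mat0100$, $u^-=\mat0010$ be the standard
basis of $\mathfrak{gl}_2$. The next statement is the formal part of the main result
of \cite{D1}, and the proof is Dospinescu's.

\begin{proposition}\label{casimir}
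There is a monic quadratic $Q\in L[Y]$, whose roots have sum $w(\chi\delta_D)$, such
that $Q(\nabla)\Delta\subset t\Delta$ and
\[M^{u^+=0}=\ww X,\qquad\text{where}\quad X=\{z\in\Delta\mid Q(\nabla)z=0\}.\]
\end{proposition}

\begin{proof}
By (F1) and (F2), $\mathfrak{gl}_2$ commutes with $\mathrm{Res}$, hence preserves
$\Delta$. On $\Delta$ we have $u^+=t$, $a^+=\nabla$ and $a^-=w(\delta_D)-\nabla$.
The Casimir operator $\Omega=a^+(a^-+1)-u^+u^-$ commutes with $G$, so on $\Delta$ it
commutes with $\varphi$, $\Gamma$ and $T$. It is then $L[T,T^{-1}]$-linear, and
$\R$-linear by continuity. It is therefore a scalar
$\omega\in\mathrm{End}(\Delta)=L$. In other words,
\[-tu^-=Q(\nabla)\ \text{ on }\Delta,\qquad Q=Y^2-(w(\delta_D)+1)Y+\omega.\]
If $z\in M$ is killed by $u^+$, then $t\,\mathrm{Res}(z)=0$, so $z\in\ww\Delta$. As
$u^+\ww=\ww u^-$, we get $M^{u^+=0}=\ww(\Delta^{u^-=0})=\ww X$.
\end{proof}

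The space $X$ is stable under $\varphi$ and $\Gamma$. We will use the inclusion
$Q(\nabla)\Delta\subset t\Delta$ in the following form, for $z\in\Delta$ and
$\lambda\in L$:
\begin{equation}\label{div}
\nabla z=\lambda z\ \text{ and }\ Q(\lambda)\neq0
\quad\Longrightarrow\quad z\in t\Delta.
\end{equation}
This inclusion and the sum of the roots are all that Propositions~\ref{vanish}
and~\ref{solve} use about $Q$. Both persist under a finite extension $L'/L$, which
replaces $X$ by $L'\otimes_LX$. We may thus enlarge $L$ when studying $X$.

The only equations we have to solve are those of rank one (compare
\cite[lemme~2.9]{D2}).

\begin{lemma}\label{rankone}
Let $P\in L[Y]$ be nonzero. The kernel of $P(\nabla)$ on $\R(\delta)=\R e$ has as a
basis the $t^je$ with $j\in\Z_{\geq0}$ and $P(w(\delta)+j)=0$.
\end{lemma}

\begin{proof}
Translating $P$, we may assume $\delta=1$. Since $\nabla t^j=jt^j$, it suffices to
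show that a solution $f\in\R$ lies in $L[t]$. Choose $\zeta\in\mu_{p^\infty}$ with
$\zeta-1$ in the annulus of convergence of $f$, and form the Taylor expansion
$f(\zeta\exp(\tau)-1)=\sum_{j\geq0}c_j\tau^j$. In this coordinate $t=\tau$ and
$\partial=d/d\tau$, so $P(j)c_j=0$ for all $j$, and the expansion is a polynomial.
For large $n$, the analytic function $\partial^nf$ therefore vanishes to infinite
order at a point of the annulus, so it is zero. As $\ker\partial=L$ and
$\partial t=1$, this gives $f\in L[t]$.
\end{proof}

\subsection{Vanishing in the non-trianguline case}

\begin{proposition}\label{vanish}
If $X\neq0$, then $V$ is trianguline.
\end{proposition}

\begin{proof}
Enlarge $L$ so that $Q$ splits. Then $E=\Delta^{\nabla=\lambda}$ is nonzero for some
root $\lambda$ of $Q$, and it is stable under all $[y]$. We look for a nonzero
$z\in E$ with $z\wedge[y]z=0$ for all $y$. If the wedge product
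$E\times E\to\wedge^2\Delta$ is zero, any nonzero $z$ will do.

Otherwise, choose $z_1,z_2\in E$ with $z_1\wedge z_2\neq0$. Wedge products of
elements of $E$ lie in $(\wedge^2\Delta)^{\nabla=2\lambda}$, which has dimension at
most $1$ by Lemma~\ref{rankone}. For any $v\in E$, both $v\wedge z_2$ and
$z_1\wedge v$ are thus $L$-multiples of $z_1\wedge z_2$, and Cramer's rule gives
$v\in Lz_1+Lz_2$. So $E$ has dimension $2$. After enlarging $L$, we take for $z$ a
common eigenvector of the commuting operators $[y]$.

Since $\R$ is B\'ezout, $z=fe$ with $f\in\R$ nonzero and $e$ part of a basis of
$\Delta$. Then $e\wedge[y]e=0$ for all $y$, so $\R e$ is stable under $\varphi$ and
$\Gamma$. This is a triangulation.
\end{proof}

\subsection{The trianguline case and the proof of Theorem \ref{main}}
\label{secbound}

For $V=V(s)$, let $e_i$ be the canonical basis of $\R(\delta_i)$, and put
$\alpha=w(\delta_1)$, $\beta=w(\delta_2)$ and $k=w(s)=\alpha-\beta$. The vector
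$e_1$ is part of a basis of $\Delta$, so it is not in $t\Delta$, and \eqref{div}
forces $Q(\alpha)=0$. Since $\chi\delta_D=\delta_1\delta_2$, the roots of $Q$ have
sum $\alpha+\beta$. Hence
\[Q=(Y-\alpha)(Y-\beta).\]

\begin{proposition}\label{solve}
Let $V=V(s)$ with $s\in\Sp_{\mathrm{irr}}$.
\begin{enumerate}
\item[1)] If $k\notin\Z\setminus\{0\}$, then $X=Le_1$.
\item[2)] If $k\in\Z_{<0}$, then $X=Le_1\oplus Lt^{-k}e_1$.
\item[3)] If $k\in\Z_{>0}$, then $p_s$ induces an exact sequence
$0\to Le_1\to X\to Lt^ke_2$.
\end{enumerate}
In all cases, the eigenvalues of $\varphi$ on $X$ have positive valuation.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{rankone} to both ends of \eqref{ext}. The space $X\cap\R e_1$ is
spanned by $e_1$ and, if $k\in\Z_{<0}$, by $t^{-k}e_1$. The space $p_s(X)$ lies in
the span of $e_2$ and, if $k\in\Z_{>0}$, of $t^ke_2$. The eigenvalue of $\varphi$ on
$t^je_i$ is $p^j\delta_i(p)$. By \eqref{slopes}, its valuation is negative for $e_2$
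and positive for each of the other vectors just listed.

It remains to show that $\delta_2(p)$ is not an eigenvalue of $\varphi$ on $X$. If
it were, it would be simple. Its eigenline would be stable under $\Gamma$, and $p_s$
would map it isomorphically onto $Le_2$. This would split \eqref{ext}.
\end{proof}

We return to an arbitrary $V$ as in \S\ref{setup}. By Propositions~\ref{vanish}
and~\ref{solve}, the space $X$ has dimension at most $2$, it is nonzero exactly when
$V$ is trianguline, and $\varphi^n\to0$ on $X$. Theorem~\ref{main} therefore follows
from the next proposition.

\begin{proposition}\label{jacquet}
Inside $M$, one has $J^*(\Pian)\otimes\delta_D=\ww X$.
\end{proposition}

\begin{proof}
The finite-dimensional space $\ww X=M^{u^+=0}$ contains $M^U$ and is stable under
the upper triangular matrices. As in \cite[lemme~2.6]{D2}, the action of $U$ on it
has zero derivative, so its kernel is open. This kernel is normalised by the torus,
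so it is all of $U$. Thus $M^U=\ww X$.

By (F3), it remains to see that the $G$-equivariant map $q:M\to\Pian\subset\Pi$
kills $X$. Choose a $G$-invariant norm on $\Pi$. For $z\in X$ and $n\geq0$,
\[\|q(z)\|=\left\|\mat{p^n}{0}{0}{1}q(z)\right\|=\|q(\varphi^nz)\|.\]
The right-hand side tends to $0$, because $\varphi^nz\to0$ in the finite-dimensional
space $X$. Hence $q(z)=0$.
\end{proof}

\subsection{Positive integral weight and the proof of Theorem \ref{explicit}}
\label{secpos}

Let $V=V(s)$ with $k\in\Z_{>0}$. By Proposition~\ref{solve}, the only eigenvalue of
$\nabla$ on $X$ is $\alpha$. So $\nabla-\beta$ is invertible on $X$, and
$X=\Delta^{\nabla=\alpha}$. The action $c\mapsto\delta_1(c)^{-1}\sigma_c$ of $\zp^*$
on $X$ then has zero derivative, so it factors through a finite group and is
semisimple. If $s$ is special or exceptional, then $x^k\delta_2=\delta_1$ on
$\zp^*$, and we conclude that
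\begin{equation}\label{gamma}
\sigma_c=\delta_1(c)\ \text{ on $X$ for all }c\in\zp^*
\qquad(s\text{ special or exceptional}).
\end{equation}
We now decide whether $t^ke_2$ lifts to $X$. The obstruction is a residue, as is
usual for the monodromy of a unipotent connection over $\R$.

\begin{proposition}\label{residue}
The space $X$ has dimension $2$ if and only if $\Linv=\infty$.
\end{proposition}

\begin{proof}
Suppose first that $s$ is not special, so that $\Linv=\infty$. Choose a lift
$\hat e_2\in\Delta$ of $e_2$ and write $(\nabla-\beta)\hat e_2=fe_1$. For
$z=ge_1+\mu t^k\hat e_2$ in $p_s^{-1}(Lt^ke_2)$, with $g\in\R$ and $\mu\in L$, we
have
\[(\nabla-\alpha)z=t\,h_z\,e_1,\qquad h_z=\partial g+\mu t^{k-1}f.\]
Put $N(z)=\res(h_z)$. Since $\ker(\res)=\partial\R$, the linear form $N$ factors
through $Lt^ke_2$, and $t^ke_2$ lifts to $X$ if and only if $N=0$. Now
$h_{[y]z}=y\,\delta_1(y)\,[y]h_z$, and the change of variables
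formula\footnote{Both sides vanish on $\partial\R$, because
$y[y]\partial=\partial[y]$. For $h=\partial T/T$, which has residue $1$, we have
$y[y]h=\partial F/F$ with $F=(1+T)^y-1$. The residue of this is the number of zeros
of $F$ in the open unit disc, namely $|y|^{-1}$.} reads
$y\res([y]h)=|y|^{-1}\res(h)$. Therefore
\[y^k\delta_2(y)N(z)=N([y]z)=|y|^{-1}\delta_1(y)N(z).\]
If $N$ were nonzero, we would get $\delta_1=x^{k-1}\chi\delta_2$, and $s$ would be
special. So $\dim X=2$.

If $s$ is special, it suffices by \S\ref{tri} to check that $X=D_s$. We have
$X\subset D_s$ by \eqref{gamma}. Conversely, let $z\in D_s$, and let $j\geq0$ be
minimal with $t^jz\in\Delta$. Then $\nabla(t^jz)=(\alpha+j)t^jz$ and
$Q(\alpha+j)=j(j+k)$. By \eqref{div} and minimality, $j=0$. Hence $z\in X$.
\end{proof}

An exceptional point is not special, so it has $\dim X=2$.

\begin{lemma}\label{jordan}
If $s$ is exceptional, then $\varphi$ is not a scalar on $X$.
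\end{lemma}

\begin{proof}
Otherwise $[y]=\delta_1(y)$ on $X$ for all $y$, by \eqref{gamma}. Let
$e'=ge_1+t^k\hat e_2\in X$ be a lift of $t^ke_2$. Reducing modulo $t\Delta$ gives
$[y]g-g\in t\R$, so $g(\zeta^y-1)=g(\zeta-1)$ for $\zeta\in\mu_{p^\infty}$ of large
order. Apply this to $y=p$ and to finitely many topological generators of $\zp^*$.
We find that $g(\zeta-1)$ takes one and the same value $\mu$ for all $\zeta$ of large
order. This value is fixed by $\mathrm{Gal}(\overline L/L)$, so $\mu\in L$ and
$z=e'-\mu e_1$ lies in $X\cap t\Delta$.

If $z\in t^j\Delta$ with $0<j<k$, then \eqref{div} applies to $t^{-j}z$, because
$Q(\alpha-j)=j(j-k)\neq0$. It gives $z\in t^{j+1}\Delta$. Hence $t^{-k}z\in\Delta$.
This vector lifts $e_2$ and transforms by $x^{-k}\delta_1=\delta_2$, so it splits
\eqref{ext}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $s\in\Sp_{\mathrm{irr}}$ be arbitrary. As $\varphi$ is bijective on $X$, the
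operators $[y]$ extend to the action of $\qp^*$ on $X$ by the matrices
$\mat{y}{0}{0}{1}$. For $z\in X$ we have
$\mat{a}{0}{0}{d}\ww z=\delta_D(a)\,\ww\,[d/a]z$. Proposition~\ref{jacquet} thus
identifies $J^*(\Pian)$ with $X$, on which $\mat{a}{0}{0}{d}$ acts by
$\delta_D(d)^{-1}[d/a]$. A character $\eta$ of $\qp^*$ in $X$ contributes
$\eta^{-1}\otimes\eta\delta_D^{-1}$, where $\delta_D=\chi^{-1}\delta_1\delta_2$.

By Propositions~\ref{solve} and~\ref{residue}, the representation $X$ of $\qp^*$ is
$\delta_1$ in case 1) and $\delta_1\oplus x^{-k}\delta_1$ in case 2). In case 3) it
is $\delta_1\oplus x^k\delta_2$, since these characters are distinct and $\qp^*$ is
commutative. This gives the first three formulas.

In case 4), let $e'\in X$ lift $t^ke_2$. By \eqref{gamma} and Lemma~\ref{jordan},
there is $\lambda\in L^*$ such that
$[y]e'=\delta_1(y)\bigl(e'+\lambda v_p(y)e_1\bigr)$ for all $y\in\qp^*$. In the
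basis $(-\lambda e_1,e')$, the torus acts by
$\theta\otimes\mat{1}{v_p(a/d)}{0}{1}$.
\end{proof}

\end{document}
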